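\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}

\title{The Dow--Juh\'asz partition property can hold at $\omega_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from a weakly compact cardinal, Dow and Juh\'asz forced $2^{<\cc}=\cc$ together with the following statement.

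\smallskip

(*) Every graph on $\cc$ has either an independent set of size $\cc$, or a set of $\cc$ vertices each countable subset of which has a common neighbor above it.

\smallskip

Their continuum is weakly inaccessible. We prove that their hypothesis is optimal, and that from a measurable, or just a strongly Ramsey, cardinal one gets a strengthening of (*) with $\cc=2^{\omega_1}=\omega_2$, the least possible value. With the same cardinal arithmetic, a weakly compact cardinal gives $\cc\to(\cc,\alpha)^2$ for all $\alpha<\omega_1$, and this is again an equiconsistency. The relation $\cc\to(\cc,(\omega_1;\omega_1))$, which bounds the size of spaces of countable spread, needs no large cardinal.
\end{abstract}

\maketitle

\section{Introduction}

A topological space has countable spread if all of its discrete subspaces are countable. By Hajnal and Juh\'asz \cite{HJ}, a Hausdorff space of this kind has at most $2^\cc$ points. Dow and Juh\'asz \cite{DJ} found a model in which it has at most $\cc$ points and, if it is regular, at most $\cc$ open sets. They derived these bounds from $2^{<\cc}=\cc$ and the half graph relation $\cc\to(\cc,(\omega_1;\omega_1))$, which in turn follows from the property (*) stated in the abstract. Their main theorem is that $2^{<\cc}=\cc$ and (*) hold after forcing with the pseudo product of weakly compact many Cohen posets. They also observed that (*) excludes $\cc$-Souslin trees, and so carries some large cardinal strength.

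A close relative of (*) is the statement that $\cc\to(\cc,\alpha)^2$ for all $\alpha<\omega_1$. This too is consistent modulo large cardinals, see Todor\v cevi\'c \cite{T86} and Raghavan and Todor\v cevi\'c \cite{RT}. In all earlier models of either statement that we know of, $\cc$ is weakly inaccessible. For a small continuum the results were negative. The relation $\cc\to(\cc,\omega+2)^2$ fails under CH by Hajnal \cite{Ha}. If $\cc=\omega_2$, then it fails under Martin's axiom by Laver \cite{La}, and also in the presence of an $\omega_2$-Souslin tree by \cite{RT}.

We show that both statements can hold when $\cc=2^{\omega_1}=\omega_2$. We also show that, for regular $\cc$, each of them makes $\cc$ weakly compact in $L$. Thus the theorem of Dow and Juh\'asz is an equiconsistency. For the relations $\cc\to(\cc,\alpha)^2$ with $\cc=\omega_2$ our hypothesis is exactly a weakly compact cardinal. For (*) with $\cc=\omega_2$ we use more, and we do not know whether that is necessary.

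We identify a coloring $k:[\kappa]^2\to2$ with the graph $E=k^{-1}(1)$. The homogeneous sets of colors $0$ and $1$ are then the independent sets and the cliques. The set of neighbors of $\alpha$ is denoted by $E(\alpha)$.

\section{Three partition relations and their strength}

We first fix the relations that we are going to study. The first two items are taken from \cite{DJ}.

\begin{definition}
Each of the following statements concerns all graphs on $\cc$ that have no independent set of size $\cc$.

(i) $\cc\to(\cc,(\omega_1;\omega_1))$ says that there are disjoint $A,B\subset\cc$ of order type $\omega_1$ with the same supremum, such that $\alpha\in A$ is adjacent to $\beta\in B$ whenever $\alpha<\beta$.

(ii) (*) says that there is $S\in[\cc]^\cc$ such that every countable $A\subset S$ has a common neighbor $\beta$ with $A\subset\beta$.

(iii) (**) says that there are sets $S_x\in[\cc]^\cc$, indexed by the rationals, such that for each $x\in\mathbb Q$ every countable subset of $\bigcup_{y<x}S_y$ has $\cc$ common neighbors in $S_x$.
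\end{definition}

Since $\cf(\cc)>\omega$, (**) implies (*). Here are our two theorems. The definition of a strongly Ramsey cardinal is recalled in Section \ref{sec:star}; every measurable cardinal is strongly Ramsey.

\begin{theorem}\label{main}
Let $\kappa=\kappa^{<\kappa}$ be an infinite cardinal with $\mu^\omega<\kappa$ for all $\mu<\kappa$. There is a proper $\kappa$-cc poset $P_\kappa$ that forces $\cc=2^{\omega_1}=\omega_2=\kappa$ together with
\begin{enumerate}
\item $\cc\to(\cc,(\omega_1;\omega_1))$;
\item $\cc\to(\cc,\alpha)^2$ for all $\alpha<\omega_1$, if $\kappa$ is weakly compact;
\item {\rm(**)}, and hence {\rm(*)}, if $\kappa$ is strongly Ramsey.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lower}
If $\cc$ is regular and is not weakly compact in $L$, then a single graph refutes both {\rm(*)} and $\cc\to(\cc,\omega+2)^2$.
\end{theorem}

The conclusions of Theorem \ref{main} are sharp in several ways. For regular $\lambda$ with $2^\lambda=\lambda^+$, Hajnal's construction \cite{Ha} gives a graph on $\lambda^+$, with no independent set of size $\lambda^+$, in which no set of size $\lambda$ has two common neighbors above it. The case $\lambda=\omega$ shows that (*) and all three conclusions fail if $\cc=\omega_1$. The case $\lambda=\omega_1$ shows that in our models the countable sets in (*) cannot be replaced by sets of size $\omega_1$. Finally, Sierpi\'nski's partition excludes $\alpha=\omega_1$ in (2).

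\begin{corollary}
The following are equiconsistent over ZFC.
\begin{itemize}
\item[(a)] There is a weakly compact cardinal.
\item[(b)] $2^{<\cc}=\cc$ and {\rm(*)} holds.
\item[(c)] $\cc$ is regular and $\cc\to(\cc,\omega+2)^2$.
\item[(d)] $\cc=2^{\omega_1}=\omega_2$ and $\omega_2\to(\omega_2,\alpha)^2$ for all $\alpha<\omega_1$.
\end{itemize}
\end{corollary}

\begin{proof}
From (a) one forces (b) by \cite[Theorems 4.1 and 4.5]{DJ}, and (d) by Theorem \ref{main}. Clearly (d) implies (c). As $2^{<\cc}=\cc$ makes $\cc$ regular, Theorem \ref{lower} shows that each of (b) and (c) implies (a) in $L$.
\end{proof}

Under GCH, part (1) of Theorem \ref{main} applies to $\kappa=\omega_2$. So the answer to both questions in \cite[Problem 2.7]{DJ} is negative.

\begin{corollary}
It is consistent, relative to ZFC, that $\cc=\omega_2$, that Hausdorff spaces of countable spread have at most $\cc$ points, and that infinite regular spaces of countable spread have exactly $\cc$ open sets, and hereditary density and hereditary Lindel\"of number at most $\omega_1$.
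\end{corollary}

\begin{proof}
By \cite[Proposition 2.3 and Theorem 2.5]{DJ}, the statements on points and open sets follow from $2^{<\cc}=\cc$ and $\cc\to(\cc,(\omega_1;\omega_1))$. By the same proposition, this relation gives an uncountable discrete subspace in every regular left or right separated space of size $\cc=\omega_2$.
\end{proof}

The following question is left open by our results.

\begin{problem}
Is a weakly compact cardinal enough for the consistency of {\rm(*)} with $\cc=2^{\omega_1}=\omega_2$?
\end{problem}

\section{on the iterated forcing}

The pseudo product used in \cite{DJ} comes from Fuchino, Shelah and Soukup \cite{FSS}. We use a version of the $CS^*$-iteration from Section 4 of that paper, and we prove all the facts about it that we need.

A \emph{patch} $s$ assigns to each ordinal $\xi$ a string $s(\xi)\in2^{<\omega}$, which is empty outside a finite set $\supp(s)$. We write $s\sigma$ for the coordinatewise concatenation of the patches $s$ and $\sigma$.

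\begin{definition}
By recursion on $\lambda$, let $P_\lambda$ be the set of countable partial functions $p$ on $\lambda$ such that each $p(\xi)$ is a nice $P_\xi$-name for a string, that is, a map from a maximal antichain of $P_\xi$ into $2^{<\omega}$. For a patch $s$, the condition $p^s$ has the same domain as $p$, and $p^s(\xi)$ is the obvious name for $p(\xi)\cat s(\xi)$. We put
\begin{enumerate}
\item $q\le^*p$ if $\dom q\supset\dom p$ and $q\res\xi\Vdash q(\xi)=p(\xi)$ for all $\xi\in\dom p$;
\item $q\le p$ if $q\le^*p^s$ for some patch $s$.
\end{enumerate}
We force with $\le$. If $q\le^*p$, then $q$ is a \emph{pure} extension of $p$.
\end{definition}

Note that $p^s$ depends only on the restriction of $s$ to $\dom p$, so there are countably many conditions $p^s$. Also $(p^s)^\sigma=p^{s\sigma}$, and $q\supset p$ implies $q\le^*p$. An immediate induction shows that both orders are transitive and that
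\begin{equation}\label{patch}
q\le^*p\quad\text{implies}\quad q^s\le^*p^s\quad\text{for every patch }s.
\end{equation}
If $g\le p\res\xi$ in $P_\xi$, then $g\cup p\res[\xi,\lambda)$ extends both $g$ and $p$. Hence $P_\xi$ is a complete suborder of $P_\lambda$. For a generic $G$ we put $G_\xi=G\cap P_\xi$, and we let $c_\xi\in2^\omega$ be the union of the values of the names $p(\xi)$ for $p\in G$.

\begin{lemma}\label{proper}
For infinite $\lambda$, the poset $P_\lambda$ is proper and has a dense subset of size at most $|\lambda|^\omega$.
\end{lemma}

\begin{proof}
Let $M\prec H(\theta)$ be countable, with $P_\lambda\in M$ and $p_0\in P_\lambda\cap M$. List all triples $(\xi,D,s)\in M$ such that $\xi\le\lambda$, $D$ is dense in $P_\xi$, and $\supp(s)\subset\xi$. Given $p_k\in M$ and the $k$th triple, take $p'\supset p_k$ in $M$ with $\supp(s)\subset\dom p'$. Choose $r\in D\cap M$ and a patch $\sigma$ supported in $\xi\cap\dom p'$ with $r\le^*(p'\res\xi)^{s\sigma}$, and put
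\[
p_{k+1}=p'\cup r\res(\dom r\setminus\dom p').
\]
Induction on the coordinates gives $(p_{k+1}\res\xi)^{s\sigma}\le^*r$.

Let $q=\bigcup_kp_k$. Suppose that $\xi,D\in M$ are as above and $w\le q\res\xi$. Then $w\le^*(q\res\xi)^s$ for some $s$ supported in $\xi\cap\dom q$, so $s\in M$. For the corresponding $r$ and $\sigma$ we get
\[
w^\sigma\le^*(q\res\xi)^{s\sigma}\le^*r\in D\cap M.
\]
With $\xi=\lambda$ this shows that $q$ is $M$-generic. It also shows that $q$ is \emph{determined}: for each $\xi\in\dom q$, those conditions $(q\res\xi)^s$ that decide $q(\xi)$ are predense below $q\res\xi$.

Associate with a determined $q$ its domain and the set of triples $(\xi,s,u)$ with $\xi\in\dom q$, $\supp(s)\subset\xi\cap\dom q$ and $(q\res\xi)^s\Vdash q(\xi)=u$. By \eqref{patch} and induction on the coordinates, two determined conditions with the same data are pure extensions of each other. There are at most $|\lambda|^\omega$ possible data.
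\end{proof}

\begin{proposition}
If $\kappa$ is as in Theorem \ref{main}, then $P_\kappa$ is $\kappa$-cc and forces $\cc=2^{\omega_1}=\omega_2=\kappa$.
\end{proposition}

\begin{proof}
The cardinal $\kappa$ is regular and larger than $\omega_1$. Among any $\kappa$ conditions there are $\kappa$ whose domains form a $\Delta$-system, with root contained in some $\xi<\kappa$. By Lemma \ref{proper}, two of them have compatible restrictions to $\xi$, and these two are compatible. So $\omega_1$ and $\kappa$ are preserved. Counting names gives $2^{\omega_1}\le\kappa$, while the reals $c_\xi$ are distinct.

Let $\delta<\kappa$ and let $\dot x$ be a $P_\delta$-name for an element of $2^\omega$. The domain of any condition misses $[\delta+\eta,\delta+\eta+\omega)$ for some $\eta<\omega_1$. We can extend the condition by putting a name for $\langle\dot x(n)\rangle$ at $\delta+\eta+n$, for all $n$. So every real of $V[G_\delta]$ is one of the $\omega_1$ reals $\langle c_{\delta+\eta+n}(0):n<\omega\rangle$. In particular $|\delta|\le\omega_1$ in $V[G]$.
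\end{proof}

Now fix an infinite $\delta<\lambda$ and work in $V[G_\delta]$. The \emph{tail} $Q$ of $P_\lambda$ at $\delta$ consists of the $q\in P_\lambda$ with $\min\dom q=\delta$. In $Q$ we write $r\le^*q$ if $g\cup r\le^*g\cup q$ for some $g\in G_\delta$; any stronger $g$ is then also a witness. Again $r\le q$ means that $r\le^*q^s$ for some $s$, and \eqref{patch} remains true. The map $p\mapsto p\res[\delta,\lambda)$ takes a dense subset of $P_\lambda/G_\delta$ onto $Q$, preserving order and incompatibility. So $P_\lambda$ is equivalent to $P_\delta*\dot Q$.

The \emph{stem} of $q\in Q$ is the value of $q(\delta)$ under $G_\delta$. Pure extensions keep the stem, and arbitrary extensions can only lengthen it. A family of conditions is \emph{separated} if their stems are pairwise incomparable. Part (b) of the next lemma has no counterpart for the product. It uses the first Cohen real to choose between incompatible conditions, an idea that goes back to Mitchell's work on the tree property \cite{Mi}.

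\begin{lemma}\label{tail}
The following hold in $V[G_\delta]$.
\begin{itemize}
\item[(a)] Every $\le^*$-decreasing sequence $\langle q_n:n<\omega\rangle$ in $Q$ has a $\le^*$-lower bound.
\item[(b)] Let $p\in Q$, and let $\langle r_n\rangle$ be a finite or countable separated family with $r_n\le^*p^{s_n}$, where $\supp(s_n)\subset\dom p$. Then there is $q\le^*p$ such that $q^{s_n}\le^*r_n$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
In each part, fix a $P_\delta$-name for the given sequence. By properness there is a countable $D\subset[\delta,\lambda)$ in $V$ that contains the domains of all its terms. We define, in $V$, a condition $q$ with domain $D$.

(a) Let $q(\xi)$ name the value of $\dot q_m(\xi)$, where $m$ is least with $\xi\in\dom\dot q_m$, and the empty string if there is no such $m$. Given $n$, take $g\in G_\delta$ that decides $\dot q_0,\dots,\dot q_n$ and witnesses $q_n\le^*q_m$ for all $m\le n$. For $\xi\in\dom q_n$, the condition $(g\cup q_n)\res\xi$ forces $q(\xi)=q_n(\xi)$. Induction on the coordinates now gives $g\cup q\le^*g\cup q_n$.

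(b) Let $q(\xi)=p(\xi)$ for $\xi\in\dom p$. Any other $\xi\in D$ is larger than $\delta$, so a $P_\xi$-name may refer to $c_\delta$. Let $q(\xi)$ name the value of $\dot r_m(\xi)$ if there is a unique $m$ for which the stem of $\dot r_m$ is contained in $c_\delta$, and $\xi\in\dom\dot r_m$ for this $m$. Otherwise let it name the empty string.

Given $n$, take $g\in G_\delta$ that forces the family to be separated, decides $\dot r_n$, and witnesses $r_n\le^*p^{s_n}$. For $\xi\in\dom r_n$, the condition $(g\cup r_n)\res\xi$ forces $q^{s_n}(\xi)=r_n(\xi)$. For $\xi\in\dom p$ this is the choice of $g$. For $\xi\notin\dom p$ it holds because $s_n(\xi)$ is empty and the stem of $r_n$ is forced to be contained in $c_\delta$. By induction again, $g\cup q^{s_n}\le^*g\cup r_n$.
\end{proof}

Given a $Q$-name $\dot\Gamma$ for a subset of $\delta$, and $t\in Q$, put
\[
Y_t=\{\alpha<\delta:\text{ some }t'\le^*t\text{ forces }\alpha\in\dot\Gamma\},
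\qquad Y_t^+=\bigcup_sY_{t^s}.
\]
For an indexed family $T$ of conditions, $Y_T$ is the intersection of the sets $Y_t$ for $t$ in $T$, and $Y_\emptyset=\delta$. We read $T'\le^*T$ termwise.

\begin{lemma}\label{Y}
{\rm(a)} If $t'\le^*t$, then $Y_{t'}\subset Y_t\subset Y_{t^s}$ for every patch $s$.

{\rm(b)} $t$ forces $\dot\Gamma\subset Y_t^+$.

{\rm(c)} If $R$ is a countable separated family of extensions of $p$, then $Y_t\subset Y_R$ for some $t\le^*p$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{patch}, and (b) from the definition of $\le$. For (c), list $R$ as $r_n\le^*p^{s_n}$ and let $t$ be given by Lemma \ref{tail}(b). Then $Y_t\subset Y_{t^{s_n}}\subset Y_{r_n}$ by (a).
\end{proof}

\section{on half graphs without large cardinals}

In this section we prove part (1) of Theorem \ref{main}. Let $G$ be $P_\kappa$-generic, and let $E=\dot E^G$ be a graph on $\kappa$ with no independent set of size $\kappa$.

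In $V$, consider the models $M\prec H(\theta)$ of size less than $\kappa$ such that $P_\kappa,\dot E\in M$, $M^\omega\subset M$, and $\delta=M\cap\kappa$ is an ordinal of cofinality $\omega_1$. These ordinals $\delta$ form a stationary set, which remains stationary by the $\kappa$-cc. If $E(\delta)\cap\delta$ were bounded in $\delta$ for all of them, then pressing down would give an independent set of size $\kappa$. So fix $M$ and $\delta$ for which it is unbounded.

Work in $V[G_\delta]$. Let $Q$ be the tail of $P_\kappa$ at $\delta$, let $\dot\Gamma$ name $E(\delta)\cap\delta$, and let $p_0\in Q$ force that $\dot\Gamma$ is unbounded in $\delta$.

\begin{claim}
There is $t_0\le p_0$ such that $Y_t$ is unbounded in $\delta$ for all $t\le^*t_0$.
\end{claim}

\begin{proof}
Suppose not. Given $p_k\le^*p_0$ and a patch $s$ supported in $\dom p_k$, take $r\le^*p_k^s$ with $Y_r$ bounded. Lemma \ref{tail}(b) gives $p_{k+1}\le^*p_k$ with $p_{k+1}^s\le^*r$. By bookkeeping we treat every patch supported in $\bigcup_k\dom p_k$ at some stage. Let $p$ be a pure lower bound of the $p_k$.

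For any patch $s$, its restriction to $\bigcup_k\dom p_k$ was treated at some stage $k$. Since $p^s\le^*p_{k+1}^s$, the set $Y_{p^s}$ is bounded. As $\cf(\delta)=\omega_1$, so is $Y_p^+$. This contradicts Lemma \ref{Y}(b).
\end{proof}

Using Lemma \ref{tail}(a) at limits, choose a $\le^*$-decreasing sequence $\langle t_i:i<\omega_1\rangle$ and an increasing sequence $\langle\alpha_i:i<\omega_1\rangle$, cofinal in $\delta$, with $t_{i+1}\Vdash\alpha_i\in\dot\Gamma$. Then $t_i$ forces $A_i=\{\alpha_k:k<i\}$ to be a subset of $\dot\Gamma$.

\begin{claim}
In $V[G]$, each $A_i$ has cofinally many common neighbors in $\delta$.
\end{claim}

\begin{proof}
We have $M\cap P_\kappa\subset P_\delta$. This set is dense in $P_\delta=\bigcup_{\xi<\delta}P_\xi$, because by Lemma \ref{proper} the model $M$ includes a dense subset of each such $P_\xi$.

Let $\dot A$ be a $P_\delta$-name for $A_i$. For $\alpha\in A_i$ pick $g_\alpha\in G_\delta\cap M$ forcing $\alpha\in\dot A$. By properness, the pairs $(\alpha,g_\alpha)$ lie in a countable set $W\in V$ of pairs $(\alpha,g)\in\delta\times(M\cap P_\delta)$ with $g\Vdash\alpha\in\dot A$. Then $W\in M$, and $W$ may be regarded as a name for $A_i$.

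By the $\kappa$-cc, $M[G]\cap\kappa=\delta$. If the claim fails, then by the elementarity of $M[G]$ there is $\gamma<\delta$ such that $A_i$ has no common neighbor in $\kappa\setminus\gamma$. A maximal antichain in $M$ deciding this statement about $W$, $\dot E$ and $\gamma$ is a subset of $M$. So the statement is forced by a member of $G_\delta$. But over $V[G_\delta]$ the condition $t_i$ forces that $\delta$ is a common neighbor of $A_i$, a contradiction.
\end{proof}

Finally, choose recursively $i_\xi<\omega_1$ and $\beta_\xi<\delta$ for $\xi<\omega_1$, so that $\beta_\zeta<\alpha_{i_\xi}<\beta_\xi$ for all $\zeta<\xi$ and $\beta_\xi$ is a common neighbor of $A_{i_\xi+1}$ above that set. The sets $\{\alpha_{i_\xi}:\xi<\omega_1\}$ and $\{\beta_\xi:\xi<\omega_1\}$ form the required half graph. \qed

\section{on the consistency of (*) with $\cc=\omega_2$}\label{sec:star}

Here we prove parts (2) and (3) of Theorem \ref{main}. For inaccessible $\kappa$, a \emph{$\kappa$-model} is a transitive model of $\mathrm{ZFC}^-$ of size $\kappa$ that contains $\kappa$ and is closed under sequences of length less than $\kappa$. The cardinal $\kappa$ is weakly compact iff every subset of $\kappa$ belongs to a $\kappa$-model $M$ for which there is an elementary $j:M\to N$, with critical point $\kappa$, into a $\kappa$-model $N$. It is \emph{strongly Ramsey} if we can also demand that $M$ and $N$ have the same subsets of $\kappa$. See Gitman \cite{Gi} for these notions.

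Let $\kappa$ be weakly compact, let $G$ be $P_\kappa$-generic, and let $E\in V[G]$ be a graph on $\kappa$ with no independent set of size $\kappa$. Take $j:M\to N$ as above such that $M$ contains $V_\kappa$, $P_\kappa$ and a nice name for $E$. Then $j(P_\kappa)$ is the poset $P_{j(\kappa)}$ of $N$, and its $\kappa$th stage is $P_\kappa$. Let $Q\in N[G]$ be its tail at $\kappa$.

We work in $V[G]$. By the $\kappa$-cc, both $M[G]$ and $N[G]$ are closed under sequences of length less than $\kappa$. Every countable subset of $Q$ lies in a stage below $j(\kappa)$, and $V_{j(\kappa)}^N$ is a model of ZFC. Therefore Lemmas \ref{tail} and \ref{Y} hold for $Q$ in $V[G]$.

As $j$ fixes $P_\kappa$ pointwise, any $Q$-generic filter $H$ lifts it to $j:M[G]\to N[G][H]$. Let $\dot\Gamma$ be the $Q$-name for
\[
\{\alpha<\kappa:\{\alpha,\kappa\}\in j(E)\}=\{\alpha<\kappa:\kappa\in j(E(\alpha))\}.
\]
For $q\in Q$, let $\F_q$ be the filter on $\kappa$ generated by those $X\subset\kappa$ in $M[G]$ for which $q\Vdash\kappa\in j(X)$. It is proper, it contains the final segments of $\kappa$, and it is $\kappa$-complete by the closure of $M[G]$. It grows when $q$ is extended. If $q$ forces $A\subset\dot\Gamma$ for a countable set $A$, then the set of common neighbors of $A$ is in $\F_q$. A set is \emph{$q$-positive} if it meets every member of $\F_q$.

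\begin{lemma}\label{basic}
$Y_q^+\in\F_q$ for every $q\in Q$.
\end{lemma}

\begin{proof}
Otherwise $Z=\kappa\setminus Y_q^+$ is $q$-positive. For $\alpha\in Z$ we have $q\Vdash\alpha\notin\dot\Gamma$, so $\kappa\setminus E(\alpha)\in\F_q$. By $\kappa$-completeness we can choose an increasing $\kappa$-sequence in $Z$ in which no term is adjacent to an earlier one. This is an independent set of size $\kappa$.
\end{proof}

\begin{definition}
Let $q\in Q$ and let $T$ be a countable indexed family in $Q$. The pair $(q,T)$ is \emph{good} if $Y_{T'}$ is $r$-positive for all $r\le q$ and all $T'\le^*T$.
\end{definition}

Every pair $(q,\emptyset)$ is good. Goodness survives extending $q$ and purely extending $T$. The notion resembles the frequent pairs used with countably closed quotients by Hru\v s\'ak, Shelah and Zhang \cite{HSZ} and by Li \cite{Li}. In \cite{Li} these lead to common neighbors of finite sets in L\'evy collapses, where CH holds. The next lemma is the main step of our proof.

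\begin{lemma}\label{split}
If $(q,T)$ is good, then there are $T'\le^*T$ and separated $q_0,q_1\le q$ such that $(q_0,T'\cat R)$ is good for every countable separated family $R$ of extensions of $q_1$.
\end{lemma}

\begin{proof}
Pure extensions of such a family $R$ are again separated. So, by Lemma \ref{Y}(c), it is enough to make $(q_0,T'\cat\langle q_1\rangle)$ good. Assume that this is impossible.

We build $\le^*$-decreasing sequences $\langle p_k\rangle$ and $\langle T_k\rangle$ with $p_0=q$ and $T_0=T$. At stage $k$ we treat a pair $(s,s')$ of patches supported in $\dom p_k$ such that $s(\kappa)$ and $s'(\kappa)$ are incomparable. By bookkeeping, every such pair supported in $D=\bigcup_k\dom p_k$ is treated at some stage.

By assumption, $(p_k^s,T_k\cat\langle p_k^{s'}\rangle)$ is not good. So there are $r_k\le p_k^s$, $t_k\le^*p_k^{s'}$, $T_{k+1}\le^*T_k$ and $X_k\subset\kappa$ in $M[G]$ with
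\begin{equation}\label{kill}
r_k\Vdash\kappa\in j(X_k)\qquad\text{and}\qquad X_k\cap Y_{T_{k+1}}\cap Y_{t_k}=\emptyset.
\end{equation}
Take $\sigma_k$ supported in $\dom p_k$ with $r_k\le^*p_k^{s\sigma_k}$. Since $r_k$ and $t_k$ are separated, Lemma \ref{tail}(b) gives $p_{k+1}\le^*p_k$ with
\begin{equation}\label{mix}
p_{k+1}^{s\sigma_k}\le^*r_k\qquad\text{and}\qquad p_{k+1}^{s'}\le^*t_k.
\end{equation}
Let $p$ and $T_\omega$ be pure lower bounds of the two sequences.

We claim that for every patch $s'$,
\begin{equation}\label{null}
\kappa\setminus(Y_{T_\omega}\cap Y_{p^{s'}})\in\F_p.
\end{equation}
Let $X$ be the union of those $X_k$ that are disjoint from $Y_{T_\omega}\cap Y_{p^{s'}}$. Then $X\in M[G]$, and it suffices to show that every $r\le p$ has an extension forcing $\kappa\in j(X)$.

Say $r\le^*p^s$. Choose patches $\tau,\tau'$ supported in $\{\kappa\}$ such that $(s\tau)(\kappa)$ and $(s'\tau')(\kappa)$ are incomparable. The restrictions of $s\tau$ and $s'\tau'$ to $D$ form the pair treated at some stage $k$. By \eqref{patch} and \eqref{mix},
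\[
r^{\tau\sigma_k}\le^*p^{s\tau\sigma_k}\le^*r_k
\qquad\text{and}\qquad p^{s'\tau'}\le^*t_k.
\]
The second relation and Lemma \ref{Y}(a) give $Y_{p^{s'}}\subset Y_{p^{s'\tau'}}\subset Y_{t_k}$, so $X_k\subset X$ by \eqref{kill}. The first relation then shows that the extension $r^{\tau\sigma_k}$ of $r$ forces $\kappa\in j(X)$. This proves \eqref{null}.

There are only countably many conditions $p^{s'}$. Hence \eqref{null} and Lemma \ref{basic} give $\kappa\setminus Y_{T_\omega}\in\F_p$, contrary to the goodness of $(q,T)$.
\end{proof}

Part (2) of Theorem \ref{main} is the case $T=\emptyset$ of the following.

\begin{proposition}
Let $0<\rho<\omega_1$, let $(q,T)$ be good, and let $X\in\F_q$. There are a clique $C\subset X$ of order type $\rho$ and $T'\le^*T$ such that every term of $T'$ forces $C\subset\dot\Gamma$.
\end{proposition}

\begin{proof}
We use induction on $\rho$. For $\rho=1$ take any point of $X\cap Y_T$. Otherwise write $\rho=\sum_{k<n}\rho_k$ with $n\le\omega$ and $0<\rho_k<\rho$.

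Put $w_0=q$ and $T_0=T$. Apply Lemma \ref{split} to the good pair $(w_k,T_k)$ to get $T_{k+1}\le^*T_k$ and separated $q_k,w_{k+1}\le w_k$, with $w_{k+1}$ in the role of the second condition. The pair $(w_{k+1},T_{k+1})$ is good, so we can go on for all $k<n$. Now replace $T$ by a pure lower bound of the $T_k$. The family $\langle q_l:k<l<n\rangle$ is separated and lies below $w_{k+1}$, so
\begin{equation}\label{pairs}
(q_k,\ T\cat\langle q_l:k<l<n\rangle)\quad\text{is good for each }k<n.
\end{equation}

We choose cliques $C_k$ of type $\rho_k$ by recursion. Along the way we purely extend $T$ and the $q_l$ without renaming them, which preserves \eqref{pairs}. At the start of step $k$, all terms of $T$ and all $q_l$ with $l\ge k$ force $B=\bigcup_{i<k}C_i$ to be a subset of $\dot\Gamma$. The common neighbors of $B$ that lie in $X$ and above $B$ form a member of $\F_{q_k}$. Apply the inductive hypothesis to this set and the pair \eqref{pairs}. It gives $C_k$, together with the pure extensions needed for the next step.

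In the end let $C=\bigcup_kC_k$, and let $T'$ be a pure lower bound of the successive versions of $T$.
\end{proof}

For part (3) we must deal with all countable subsets of a set of size $\omega_2$. Each infinite $\gamma<\omega_2$ has $\omega_2$ countable subsets, which is too many for our filters. We therefore use a cofinal family that is thin in the sense of Friedman and Krueger \cite{FK}. Such families are known to exist; we include a proof.

\begin{lemma}\label{thin}
There is a cofinal $\K\subset[\omega_2]^{\le\omega}$, closed under initial segments, such that $|\K\cap\mathcal P(\gamma)|\le\omega_1$ for all $\gamma<\omega_2$.
\end{lemma}

\begin{proof}
We build increasing families $\K_\delta$ of size at most $\omega_1$, for $\delta<\omega_2$. Each $\K_\delta$ will be cofinal in $[\delta]^{\le\omega}$ and closed under finite unions and intersections with intervals. Moreover, $K\cap\gamma\in\K_\gamma$ whenever $K\in\K_\delta$ and $\gamma<\delta$. The union of these families is as required.

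Let $\K_0=\{\emptyset\}$. To get $\K_{\delta+1}$, add $\{\delta\}$ and close under the two operations. At limits of cofinality $\omega_1$ take unions. Suppose that $0=\delta_0<\delta_1<\cdots$ converge to $\delta$. As $|\delta|\le\omega_1$, there is a cofinal family $\{A_i:i<\omega_1\}$ in $[\delta]^{\le\omega}$. Choose $K_{i,n}\in\K_{\delta_{n+1}}$ containing $A_i\cap\delta_{n+1}$. Add the sets $\bigcup_n(K_{i,n}\setminus\delta_n)$ to $\bigcup_{\gamma<\delta}\K_\gamma$ and close under the two operations. The requirement on $K\cap\gamma$ holds for the generators and is preserved by both operations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Choose $j$ so that $M$ and $N$ have the same subsets of $\kappa$. Nice names for subsets of $\kappa$ are coded by subsets of $\kappa$, so the same is true of $M[G]$ and $N[G]$. In particular, each $Y_t$ belongs to $M[G]$, since it is definable in $N[G]$.

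Write $q\lhd q'$ if $Y_t\in\F_q$ for all $t\le q'$. This relation survives extending either condition. Every $q$ has extensions $q_0\lhd q_1$. Indeed, apply Lemma \ref{split} to $(q,\emptyset)$ and let $t\le q_1$. Then $(q_0,\langle t\rangle)$ is good, so no extension of $q_0$ forces $\kappa\in j(\kappa\setminus Y_t)$. Hence $q_0$ forces $\kappa\in j(Y_t)$.

Using this twice at each node, we choose conditions $w_u$ and $q_u$ for $u\in2^{<\omega}$ so that $w_{u\cat0}$, $q_u$, $w_{u\cat1}$ extend $w_u$ and each of the three is in relation $\lhd$ to the later ones. Order $2^{<\omega}$ by placing $u$ after all extensions of $u\cat0$ and before all extensions of $u\cat1$. This order is isomorphic to $\mathbb Q$. So we have conditions $q_x$ for $x\in\mathbb Q$ with $q_y\lhd q_x$ whenever $y<x$.

Fix $x\in\mathbb Q$ and work in $N[G]$, where $\kappa=\omega_2$. Let $\K$ be given there by the construction in Lemma \ref{thin}; by closure it is also cofinal in $V[G]$. We define $t_K\le^*q_x$ for $K\in\K$ by recursion on the order type, so that $t_K\le^*t_{K\cap\gamma}$ for all $\gamma$. Put $t_\emptyset=q_x$. If $K$ has a largest element $\alpha$ and $\alpha\in Y_{t_{K\cap\alpha}}$, let $t_K\le^*t_{K\cap\alpha}$ force $\alpha\in\dot\Gamma$. If the largest element $\alpha$ is not in that set, let $t_K=t_{K\cap\alpha}$. For $K$ of limit type take a pure lower bound.

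Let $I$ be the set of ordinals below $\kappa$ that are regular and uncountable in $V$. By properness, they have uncountable cofinality in $V[G]$. Put
\[
Z_\gamma=\bigcap\{Y_{t_K}:K\in\K\cap\mathcal P(\gamma)\},\qquad
S^x=\{\alpha\in I:\alpha\in Z_\gamma\text{ for all }\gamma<\alpha\}.
\]
The sequence $\langle Z_\gamma:\gamma<\kappa\rangle$ is in $N[G]$, hence in $M[G]$. If $y<x$, then each $Z_\gamma$ is in $\F_{q_y}$, by thinness and $\kappa$-completeness. So $q_y$ forces $\kappa\in j(Z_\gamma)$ for all $\gamma<\kappa$. As also $\kappa\in j(I)$, we get $S^x\in\F_{q_y}$.

Let $A\subset S^x$ be countable and take $K\in\K$ containing $A$. For $\alpha\in A$ the set $K\cap\alpha$ is bounded in $\alpha$, so $\alpha\in Y_{t_{K\cap\alpha}}$. Thus $t_{K\cap(\alpha+1)}$ forces $\alpha\in\dot\Gamma$. It follows that the extension $t_K$ of $q_x$ forces $A\subset\dot\Gamma$.

Having done this for each $x$, put $S_y=\bigcap_{x>y}S^x\in\F_{q_y}$. If $A\subset\bigcup_{y<x}S_y$ is countable, then $A\subset S^x$, so some $t\le q_x$ forces $A\subset\dot\Gamma$. Both $S_x$ and the set of common neighbors of $A$ belong to $\F_t$. Their intersection therefore has size $\kappa$, and (**) is proved.
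\end{proof}

\section{what if $\cc$ is not weakly compact in $L$?}

It remains to prove Theorem \ref{lower}. If $\cc=\omega_1$, then Hajnal's graph from Section 2 works. So let $\kappa=\cc>\omega_1$ be regular and not weakly compact in $L$. By Todor\v cevi\'c \cite{T87}, the principle $\square(\kappa)$ holds. By Lambie-Hanson and L\"ucke \cite{LL}, see also \cite{LR}, this yields $d:[\kappa]^2\to\omega$ that is unbounded on $[X]^2$ for every $X\in[\kappa]^\kappa$ and is subadditive: for $\alpha<\beta<\gamma$,
\begin{align}
d(\alpha,\gamma)&\le\max\{d(\alpha,\beta),d(\beta,\gamma)\},\label{sub1}\\
d(\alpha,\beta)&\le\max\{d(\alpha,\gamma),d(\beta,\gamma)\}.\label{sub2}
\end{align}
By the theorem of Sierpi\'nski and Zygmund \cite{SZ}, there is $f:2^\omega\to2^\omega$ that has no continuous restriction to a set of size $\cc$.

List $2^\omega$ without repetitions as $\{x_\alpha:\alpha<\kappa\}$, and put $y_\alpha=f(x_\alpha)$ and $z_\alpha=(x_\alpha,y_\alpha)$. Let $\Delta(x,x')$ be the first place where $x$ and $x'$ differ, and $\omega$ if $x=x'$. We join $\alpha<\beta$ by an edge iff
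\[
\Delta(y_\alpha,y_\beta)\le d(\alpha,\beta)\le\Delta(x_\alpha,x_\beta).
\]
Comparing a coloring of ordinals with the splitting of reals is a device of Todor\v cevi\'c, see \cite{T89} and \cite{RT}. The following three claims complete the proof.

\begin{claim}
There is no independent set of size $\kappa$.
\end{claim}

\begin{proof}
Let $X\in[\kappa]^\kappa$. For $\varepsilon<\kappa$ and $n<\omega$ put
\[
X(\varepsilon,n)=\{\beta\in X:\beta>\varepsilon\text{ and }d(\varepsilon,\beta)\le n\}.
\]
Let $K(\varepsilon,n)$ be the closed set of those points of $2^\omega\times2^\omega$ each neighborhood of which contains $z_\beta$ for $\kappa$ many $\beta\in X(\varepsilon,n)$. By \eqref{sub1}, if $\varepsilon<\varepsilon'$ and $d(\varepsilon,\varepsilon')\le n$, then $X(\varepsilon',n)\subset X(\varepsilon,n)$.

For $\delta<\kappa$ of cofinality $\omega_1$, choose $n$ so large that $|X(\delta,n)|=\kappa$ and $L_\delta=\{\varepsilon<\delta:d(\varepsilon,\delta)\le n\}$ is cofinal in $\delta$. By \eqref{sub2}, $d\le n$ on $[L_\delta]^2$. So the sets $X(\varepsilon,n)$ for $\varepsilon\in L_\delta$ decrease and have size $\kappa$. By second countability, the closed sets $K(\varepsilon,n)$ for $\varepsilon\in L_\delta$ are eventually constant. Pressing down, we find $n$ and $\varepsilon^*$ such that $|X(\varepsilon^*,n)|=\kappa$ and, for $K=K(\varepsilon^*,n)$, the set
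\[
W=\{\varepsilon<\kappa:K(\varepsilon,n)=K\}
\]
is unbounded in $\kappa$.

All but fewer than $\kappa$ many $\alpha\in X(\varepsilon^*,n)$ satisfy $z_\alpha\in K$. Since $K$ is compact, $f$ is continuous on the set of those $x_\alpha$ for which the vertical section of $K$ at $x_\alpha$ is exactly $\{y_\alpha\}$. So this set has size less than $\kappa$. Hence there are $m<\omega$, a set $X'\in[X]^\kappa$, and points $u_\alpha$ for $\alpha\in X'$, with
\[
(x_\alpha,u_\alpha)\in K\qquad\text{and}\qquad\Delta(y_\alpha,u_\alpha)=m.
\]

Choose a pair in $X'$ on which $d$ exceeds $\max\{m,n\}$, and take $\varepsilon\in W$ above it. By \eqref{sub2}, one member $\alpha$ of the pair has $k=d(\alpha,\varepsilon)>\max\{m,n\}$. By \eqref{sub1} and \eqref{sub2}, $d(\alpha,\beta)=k$ for all $\beta\in X(\varepsilon,n)$. As $(x_\alpha,u_\alpha)\in K(\varepsilon,n)$, some such $\beta$ has $\Delta(x_\alpha,x_\beta)\ge k$ and $\Delta(u_\alpha,y_\beta)>m$. Then $\Delta(y_\alpha,y_\beta)=m<k$, so $\{\alpha,\beta\}$ is an edge inside $X$.
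\end{proof}

\begin{claim}
Every $S\in[\kappa]^\kappa$ has a countable subset with no common neighbor above it.
\end{claim}

\begin{proof}
There are distinct strings $v_0,v_1$ of the same length $l$ such that both sets $\{\alpha\in S:v_i\subset x_\alpha\}$ have size $\kappa$. In the $i$th of them choose a countable $A_i$ with $d$ unbounded on $[A_i]^2$. Suppose that $\beta$ is a common neighbor of $A_0\cup A_1$ above this set, and take $i$ with $v_i\not\subset x_\beta$. Then $d(\alpha,\beta)\le\Delta(x_\alpha,x_\beta)<l$ for all $\alpha\in A_i$. By \eqref{sub2}, $d<l$ on $[A_i]^2$, a contradiction.
\end{proof}

\begin{claim}
There is no clique of order type $\omega+2$.
\end{claim}

\begin{proof}
Suppose that there is one. Let $\beta,\gamma$ be its last two points and put $l=\Delta(x_\beta,x_\gamma)$. Each of its other points $\alpha$ has $\Delta(x_\alpha,x_\beta)\le l$ or $\Delta(x_\alpha,x_\gamma)\le l$. So there are $\eta\in\{\beta,\gamma\}$ and an infinite set $A$ of these points with $d(\alpha,\eta)\le l$ for all $\alpha\in A$. By \eqref{sub2}, for $\alpha<\alpha'$ in $A$ we get
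\[
\Delta(y_\alpha,y_{\alpha'})\le d(\alpha,\alpha')\le l.
\]
Thus the strings $y_\alpha\res(l+1)$ for $\alpha\in A$ are distinct, which is impossible.
\end{proof}

\end{document}
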